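\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ess}{ess}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The distance of higher-degree symmetric rank-metric codes]{A direct proof of the distance bound for higher-degree symmetric rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik and Neri extended symmetric Gabidulin codes from quadratic forms to forms of any degree $d$, over fields of characteristic $0$ or $>d$. Their main theorem says that a nonzero word in the code of designed distance $\rho$ cannot be written in fewer than $\rho$ linear forms. We give a short, direct proof of this theorem in full generality. Deleting one derivative from the first nonzero syndrome of a codeword leaves a linear form, and a triangular matrix shows that $\rho$ of its Galois conjugates are linearly independent. The only result we quote is the linear independence of field automorphisms.
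\end{abstract}

\maketitle

\section{Introduction}

In a rank-metric code the words are matrices, and two words are far apart when their difference has large rank. The basic examples are the Gabidulin codes \cite{Del,Gab}. Their parity checks are consecutive conjugates $\alpha,\sigma(\alpha),\ldots,\sigma^{\rho-2}(\alpha)$ of a basis $\alpha$ of a cyclic extension $\LL/\F$ with Galois group $\langle\sigma\rangle$. That they have minimum distance $\rho$ comes down to the theorem on \emph{Moore matrices}: if $A_1,\ldots,A_k\in\LL$ are linearly independent over $\F$, then
\begin{equation}\label{eq:moore}
\det\big(\sigma^{t}(A_i)\big)_{0\le t<k,\ 1\le i\le k}\neq0;
\end{equation}
see \cite[Corollary 4.13]{LL}.

Roth \cite{Roth} carried the construction over to tensors, and Schmidt \cite{Sch} to symmetric matrices. Bik and Neri \cite{BN} then treated homogeneous polynomials of degree $d$. The weight of such a polynomial is its \emph{essential rank}, the least number of linear forms in which it can be written. Their main result \cite[Theorem 3.1]{BN} is that their code with parameter $\rho$ has minimum distance at least $\rho$. Their proof, which is the only earlier one we know, is an induction on $d$ that uses \eqref{eq:moore} at every step.
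\medskip

In this note we prove the same statement without induction and without quoting \eqref{eq:moore}; see Theorem~\ref{thm:main}. We look at all the syndromes of a nonzero codeword, including those that are not parity checks, and take the first one that does not vanish. This one syndrome already exhibits $\rho$ independent essential variables.

The ideas involved have precedents. Turning a run of zeros that ends in a nonzero value into a triangular matrix is the shifting method of van Lint and Wilson \cite[Theorem 11]{vLW}, which Mart\'inez-Pe\~nas \cite{MP} adapted to the rank metric. Ranks over abelian extensions are bounded by means of an extremal monomial in \cite{ACLN} and \cite{NZ}. Fixing all indices but one, so as to reach a Gabidulin code, is used for decoding in \cite[Section 4.1]{BN} and, for tensor codes, in \cite{BCF}. What we add is the observation that a minimal choice of syndrome lets a single shifting argument handle every degree $d$.

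\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and records two standard facts. In Section~\ref{sec:codes}, we recall the codes, prove the bound and compare the argument with that of \cite{BN}.

\section{Essential rank and Galois conjugates}\label{sec:prelim}

Throughout, $n$ and $d$ are positive integers, $\F$ is a field of characteristic $0$ or $>d$, and $\LL/\F$ is a Galois extension of degree $n$ with $\Gal(\LL/\F)=\langle\sigma\rangle$. As in \cite{BN}, we write $S_{n,d}(\F)$ for the space of forms of degree $d$ in $\F[x_1,\ldots,x_n]$. An operator $D\in\LL[\partial_1,\ldots,\partial_n]$ acts on a polynomial $h\in\LL[x_1,\ldots,x_n]$ by differentiation, and the result is denoted by $D\circ h$. For $v\in\LL^n$, we put $v(\partial):=v_1\partial_1+\ldots+v_n\partial_n$. We let $\sigma$ act coefficientwise on vectors, polynomials and operators, so that
\begin{equation}\label{eq:galois}
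\sigma(D\circ h)=\sigma(D)\circ\sigma(h).
\end{equation}

\begin{definition}
For $f\in S_{n,d}(\F)$, the \textbf{essential rank} $\ess(f)$ is the least $e\geq0$ such that $f\in\F[\ell_1,\ldots,\ell_e]$ for some $\ell_1,\ldots,\ell_e\in S_{n,1}(\F)$.
\end{definition}

The first fact is the easy half of Carlini's description of the essential rank \cite{Car}.

\begin{remark}\label{rem:span}
The linear forms $D\circ f$, where $D\in\LL[\partial_1,\ldots,\partial_n]$ is homogeneous of degree $d-1$, span an $\LL$-space of dimension at most $\ess(f)$. Indeed, the ring $\LL[\ell_1,\ldots,\ell_e]$ is closed under differentiation, and the linear forms in it make up $\langle\ell_1,\ldots,\ell_e\rangle_\LL$.
\end{remark}

The second fact restates the Dedekind--Artin lemma: distinct automorphisms of a field $\LL$ are linearly independent over $\LL$ as maps $\LL\to\LL$ \cite[Chapter VI, Theorem 4.1]{Lang}.

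\begin{remark}\label{rem:artin}
If $\alpha\in\LL^n$ is an $\F$-basis of $\LL$, then the $n$ operators $\sigma^t(\alpha)(\partial)$ with $0\le t<n$ form a basis of $\langle\partial_1,\ldots,\partial_n\rangle_\LL$. Indeed, a relation $\sum_tc_t\sigma^t(\alpha)=0$ says that the $\F$-linear map $\sum_tc_t\sigma^t$ vanishes on a basis of $\LL$, so every $c_t$ is zero.
\end{remark}

\section{Codes with large essential rank}\label{sec:codes}

Fix arbitrary $\F$-bases $\alpha^{(1)},\ldots,\alpha^{(d)}\in\LL^n$ of $\LL$ and an integer $1\le\rho\le n$. For $t\in\Z$, write
\[
D_{j,t}:=\sigma^t(\alpha^{(j)})(\partial).
\]
This operator depends only on $t$ modulo $n$, and $\sigma(D_{j,t})=D_{j,t+1}$. The \textbf{syndromes} of $f\in S_{n,d}(\F)$ are the scalars
\[
s_r(f):=D_{1,r_1}\cdots D_{d,r_d}\circ f\in\LL,\qquad r\in\{0,\ldots,n-1\}^d.
\]
In this notation, the code of Bik and Neri is
\[
\C_\rho^{n,d}(\alpha^{(1)},\ldots,\alpha^{(d)})=\left\{f\in S_{n,d}(\F)\,\middle|\,s_r(f)=0\mbox{ whenever }r_1=0\mbox{ and }r_2,\ldots,r_d\le\rho-2\right\}.
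\]

\subsection{Minimum distance}

\begin{theorem}[{\cite[Theorem 3.1]{BN}}]\label{thm:main}
Every nonzero $f\in\C_\rho^{n,d}(\alpha^{(1)},\ldots,\alpha^{(d)})$ satisfies $\ess(f)\geq\rho$.
\end{theorem}

\begin{proof}
As $f\neq0$ and $d!\neq0$ in $\F$, some partial derivative $\partial_{i_1}\cdots\partial_{i_d}\circ f$ is nonzero. Expanding each $\partial_{i_j}$ in the basis $D_{j,0},\ldots,D_{j,n-1}$ of Remark~\ref{rem:artin}, we see that some syndrome is nonzero. Let $r$ be the lexicographically first index with $s_r(f)\neq0$. Since $\sigma$ fixes $f$, applying $\sigma^{-r_1}$ to $s_r(f)$ gives a nonzero syndrome whose index starts with $0$, so $r_1=0$. Since $f$ is a codeword, some other entry $m:=r_j$ is at least $\rho-1$.

Leave out the $j$th derivative, and consider the linear form
\[
h:=\Big(\prod_{i\neq j}D_{i,r_i}\Big)\circ f.
\]
Lowering $r_j$ gives an earlier index, so $D_{j,t}\circ h$ is zero for $0\le t<m$, while it is nonzero for $t=m$. By \eqref{eq:galois}, for $0\le a,b\le m$ we therefore have
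\[
D_{j,m+a}\circ\sigma^b(h)=\sigma^b\big(D_{j,m+a-b}\circ h\big)\quad
\begin{cases}
=0&\mbox{if }a<b,\\
\neq0&\mbox{if }a=b.
\end{cases}
\]
These scalars form a triangular matrix with nonzero diagonal, so $h,\sigma(h),\ldots,\sigma^m(h)$ are linearly independent over $\LL$. Each $\sigma^b(h)=\big(\prod_{i\neq j}D_{i,r_i+b}\big)\circ f$ is a derivative of $f$ of order $d-1$. Hence $\ess(f)\geq m+1\geq\rho$ by Remark~\ref{rem:span}.
\end{proof}

\begin{example}
Take $\LL/\F=\mathbb{C}/\mathbb{R}$ and $(n,d,\rho)=(2,3,2)$, with all three bases equal to $(1,\mathrm{i})$. The cubic $f=x_1^3+x_1x_2^2$ has $s_{(0,0,0)}(f)=0$, so it is a codeword. Its first nonzero syndrome is $s_{(0,0,1)}(f)=8$. The proof produces the two independent forms
\[
h=(\partial_1+\mathrm{i}\partial_2)^2\circ f=4(x_1+\mathrm{i}x_2),\qquad\sigma(h)=4(x_1-\mathrm{i}x_2).
\]
\end{example}

\begin{remark}
Our assumption on the characteristic is the one made in the abstract and in Section~2 of \cite{BN}. It enters only in the first sentence of the proof, and it cannot be dropped. If $d!=0$ in $\F$, then all syndromes of $x_1^d$ vanish, so every code contains a word of essential rank $1$.
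\end{remark}

\subsection{Comparison with the original proof}

The proof in \cite{BN} first settles the case $d=1$ (Lemma 3.2 there). It then assumes $f=g(\ell_1,\ldots,\ell_{\rho-1})$, expands the parity checks in terms of $g$, and solves the resulting linear systems using \eqref{eq:moore}. This shows that the partial derivatives of $g$ give codewords of degree $d-1$ (Lemma 3.3 there). Induction on $d$ and Euler's identity then yield $g=0$.

The proof above needs neither lemma, no codes of lower degree, no computation with $g$ and no Euler identity. It also quotes less. Remark~\ref{rem:artin} amounts to the case $k=n$ of \eqref{eq:moore}, a textbook fact that holds for every finite Galois extension. The cases $k<n$ are the ones that rely on consecutive powers of a generator and carry the distance of Gabidulin codes. These are quoted in \cite{BN}, whereas here they are a by-product.

\begin{remark}
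To recover \eqref{eq:moore}, extend $A_1,\ldots,A_k$ to an $\F$-basis $\alpha$ of $\LL$. Let $c\in\LL^k$ be nonzero and put $h:=c_1x_1+\ldots+c_kx_k$. By Remark~\ref{rem:artin}, there is a least $m\geq0$ such that
\[
\sigma^m(\alpha)(\partial)\circ h=c_1\sigma^m(A_1)+\ldots+c_k\sigma^m(A_k)\neq0.
\]
The same triangular matrix shows that $h,\sigma(h),\ldots,\sigma^m(h)$ are independent. They lie in $\langle x_1,\ldots,x_k\rangle_\LL$, so $m<k$. Thus $c$ is not in the kernel of the matrix in \eqref{eq:moore}.
\end{remark}

\end{document}
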